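\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rems}[subsection]{Remarks}

\def\C{{\mathbf C}}
\def\N{{\mathbf N}}
\def\P{{\mathbf P}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\bs{{\mathbf s}}
\def\bz{{\mathbf z}}
\def\bt{{\mathbf t}}
\def\bn{{\mathbf n}}
\def\bm{{\mathbf m}}
\def\M{{\mathcal M}}
\let\eps\varepsilon
\let\le\leqslant
\let\ge\geqslant
\def\Re{\operatorname{Re}}
\def\Pic{\operatorname{Pic}}
\def\ord{\operatorname{ord}}
\def\abs#1{\lvert#1\rvert}
\def\norm#1{\lVert#1\rVert}
\def\br#1{\langle#1\rangle}

\title[Points of bounded height and Riemann sums]
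{Points of bounded height on blow-ups of the plane\\ in collinear points,
by Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without Fourier analysis, of the theorem of
Chambert-Loir and Tschinkel on the height zeta function of the plane blown up
in collinear rational points. We continue this function to the whole domain
they consider and locate its possible poles. Their assertion that $s=1$ is
always the only pole in $\Re(s)>2/3$ turns out to be equivalent to the
non-vanishing of the Riemann zeta function in that half-plane.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Consider a smooth projective variety $X$ over $\Q$, a dense open subset $U$,
and the height $H_{\mathcal L}$ attached to a metrized line bundle
$\mathcal L$. Write $N(U,\mathcal L,B)$ for the number of points of $U(\Q)$ of
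height at most $B$. The conjectures of Batyrev, Manin and Peyre
\cite{FMT,BM,Peyre} predict, for suitable $X$ and $U$, that $N(U,K_X^{-1},B)$
grows like an explicit multiple of $B(\log B)^r$, where $r+1$ is the rank of
$\Pic(X)$. Such a formula follows from an analytic continuation of
\[
Z(U,K_X^{-1},s)=\sum_{x\in U(\Q)}H_{K_X^{-1}}(x)^{-s}
\]
beyond the line $\Re(s)=1$.

Adelic harmonic analysis provides this continuation for flag varieties
\cite{FMT} and for toric varieties \cite{BT}. Chambert-Loir and Tschinkel used
the additive Poisson formula to treat the blow-ups of $\P^2$ in collinear
points \cite{CLT1}, and later all smooth equivariant compactifications of
vector groups, in an unspecified half-plane $\Re(s)>1-\delta$ \cite{CLT2}.
In both proofs, the characters are sorted by their behaviour along the
boundary. The local Fourier transforms of each type are evaluated at good
primes and estimated at a set of bad primes which moves with the character.
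The results are then summed over all characters.

Universal torsors give a second approach. Bourqui \cite{Bourqui} applied it to
three collinear points over function fields, and Loughran \cite{Loughran} to
another compactification of $\mathbf G_a^2$. A recent preprint of
Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} obtains the leading term of
the counting function for compactifications of solvable groups, by averaging
on adelic quotients.

Here we return to the surfaces of \cite{CLT1}. Let $X$ be the blow-up of
$\P^2_\Q$ in $r$ distinct rational points of the line $x_0=0$, and let $U$ be
the affine plane $x_0\neq0$. We use the same heights as \cite{CLT1}. They are
recalled in Section~\ref{sec:geometry}, with the constants $\alpha(X)$ and
$\tau(K_X)$.

\begin{ithm}\label{thm:main}
The series $Z(U,K_X^{-1},s)$ converges absolutely for $\Re(s)>1$, and
\[
Z(U,K_X^{-1},s)=
\frac{\zeta(3s-2)\,\zeta(2s-1)^r}{\zeta(4s-2)^{r(r-1)/2}}\,f_0(s)
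+\zeta(2s-1)f_1(s)+f_2(s),
\]
where $f_0,f_1,f_2$ are holomorphic for $\Re(s)>2/3$ and have polynomial growth
in vertical strips. Hence $h(s)=(s-1)^{r+1}Z(U,K_X^{-1},s)$ is holomorphic for
$\Re(s)>2/3$, apart from possible poles at the zeros of $\zeta(4s-2)$ when
$r\ge2$. Moreover,
\[ h(1)=\alpha(X)\tau(K_X)\neq0. \]
\end{ithm}

\begin{icor}\label{cor:main}
There are a real $\delta>0$ and a polynomial $P$ of degree $r$, with leading
coefficient $\alpha(X)\tau(K_X)/r!$, such that
\[ N(U,K_X^{-1},B)=BP(\log B)+O(B^{1-\delta}). \]
\end{icor}

Theorem~1 of \cite{CLT1} asserts that $h$ is holomorphic for $\Re(s)>2/3$, with
no exception.\footnote{All references to \cite{CLT1} are to the arXiv version.}
For $r\le1$ this is contained in Theorem~\ref{thm:main}. For $r\ge2$ we do not
remove the exception. The argument of \cite{CLT1} does not remove it either:
it overlooks the factor $\zeta(4s-2)^{-r(r-1)/2}$ in the Euler product of the
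trivial character. In fact, removing it is equivalent to a problem on
$\zeta$ which, to our knowledge, is open.

\begin{ithm}\label{thm:zeros}
The function $h$ is holomorphic in $\Re(s)>2/3$ for all the surfaces $X$ if and
only if $\zeta$ has no zero of real part $>2/3$.
\end{ithm}

Unconditionally, Theorem~\ref{thm:main} shows that $h$ is holomorphic for
$\Re(s)>3/4$. The zero-free half-plane $\Re(s)>7/8$ of the preprint \cite{OAI}
improves $3/4$ to $23/32$; we make no use of it. We also prove the version of
Theorem~\ref{thm:main} in $r+1$ variables (Theorem~\ref{thm:several}).

The idea of the proof is that the height zeta function is a single Euler
product, whose factors are measures on the torus $\R^2/\Z^2$. The level sets of
the $p$-adic heights nearly fill finite subgroups of this torus, and the average
over such a subgroup is a Riemann sum. The errors of these Riemann sums are
multiplicative in the number of steps. One can therefore replace sums by
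integrals at all primes at once, at the cost of $r+1$ derivatives. The
argument rests on this estimate (Proposition~\ref{prop:product}) and on one
count (Lemma~\ref{lem:local}). It uses no Poisson formula, no character sums and
no moving set of bad primes, and no local integral has to be evaluated.
Section~\ref{sec:zeros}, which proves Theorem~\ref{thm:zeros}, is not needed for
Theorem~\ref{thm:main}.

Several ingredients come from earlier work. The level sets are those of
\cite[\S4]{CLT1}, and that paper also uses the boundedness of the logarithmic
derivatives of the real height. The reduction of sums over Farey fractions to
Riemann sums is classical (see Mikol\'as \cite{Mikolas}). Heights are treated as
averaging operators in \cite{GMO} and \cite{TTT}. The extraction of zeta factors
from an Euler product goes back to Estermann \cite{Estermann}. A factor
$\zeta(4s-2)$ occurs in the denominator of Loughran's formula \cite{Loughran} as
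well.

\section{Geometry}\label{sec:geometry}

\subsection{Divisors}
The points which are blown up have equations $x_0=\ell_k(x_1,x_2)=0$, where
$\ell_1,\dots,\ell_r$ are pairwise non-proportional linear forms with coprime
integer coefficients. Let $D_1,\dots,D_r$ be the exceptional curves and $D_0$ the
strict transform of the line $x_0=0$. These curves form a basis of $\Pic(X)$.
The divisor of $\mathrm dx_1\wedge \mathrm dx_2$ is $-3D_0-2D_1-\dots-2D_r$, so
$K_X^{-1}$ has coordinates
\[ \kappa=(\kappa_0,\dots,\kappa_r)=(3,2,\dots,2). \]
The dual basis consists of the strict transforms of a general line and of a
general line through each of the $r$ points. These classes are nef, so the $D_k$
generate the effective cone $\Lambda_{\mathrm{eff}}(X)$, and
\[
\alpha(X)=\int_{\Lambda_{\mathrm{eff}}(X)^\vee}
\exp(-\kappa\cdot y)\,\mathrm dy=\frac1{3\cdot2^r}.
\]

\subsection{Metrizations}
For a scalar or a vector $y$ over $\Q_v$, put
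\[
\br{y}_p=\max(1,\max_i\abs{y_i}_p),\qquad
\br{y}_\infty=\Big(1+\sum_i y_i^2\Big)^{1/2}.
\]
The local heights of $x\in U(\Q_v)=\Q_v^2$, that is, the inverse norms of the
canonical sections of the $\mathcal O(D_k)$, are
\[
H_{k,v}(x)=\frac{\br{x}_v}{\br{\ell_k(x)}_v}\quad(1\le k\le r),\qquad
H_{0,v}(x)=\frac{\br{x}_v}{H_{1,v}(x)\cdots H_{r,v}(x)}.
\]
For $\bs=(s_0,\dots,s_r)\in\C^{r+1}$, set $H_v(\bs;x)=\prod_k H_{k,v}(x)^{s_k}$ and
$H=\prod_vH_v$. Define
\[
Z(\bs)=\sum_{x\in\Q^2}H(\bs;x)^{-1},\qquad
I_v(\bs)=\int_{\Q_v^2}H_v(\bs;x)^{-1}\,\mathrm dx,
\]
where $\Z_p^2$ and $[0,1]^2$ have volume $1$. Thus $Z(U,K_X^{-1},s)=Z(s\kappa)$.

Peyre's measure on $X(\Q_v)$ is $H_v(\kappa;x)^{-1}\mathrm dx$, the boundary
having measure zero. The Galois action on the geometric Picard group is trivial,
and $X$ satisfies weak approximation. The Tamagawa number of \cite{Peyre} is
therefore
\begin{equation}\label{eq:tau}
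\tau(K_X)=I_\infty(\kappa)\prod_p(1-p^{-1})^{r+1}I_p(\kappa).
\end{equation}

\section{Heights, Riemann sums}

\subsection{Conventions}
We use the shifted variables $z_0=s_0-2$ and $z_k=s_k-1$ for $k\ge1$, so that
$\bs=\kappa$ corresponds to $\bz=(1,\dots,1)$. For an integer $d\ge2$, put
\[
\Omega_d=\{\bs\,;\ \Re(z_0)>0,\ \Re(z_k)>1/d\text{ for }k\ge1\},
\qquad \Omega=\bigcup_d\Omega_d .
\]
A \emph{strip} is a set $K+i\R^{r+1}$ with $K\subset\R^{r+1}$ compact. Until the
end of Section~\ref{sec:blowups}, estimates are uniform on a given strip. The
implied constants and the exponent $\eps>0$ may depend on the strip and on the
forms $\ell_k$.

\begin{lem}\label{lem:majorant}
Fix a place $v$ and a strip in $\Omega$. Then $\abs{H_v(\bs;x)}^{-1}$ is bounded
by a finite sum of functions $C\,(\br{\ell(x)}_v\br{\ell'(x)}_v)^{-1-\eps}$, where
$(\ell,\ell')$ is a basis of the lattice of integral linear forms.
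\end{lem}

\begin{proof}
This is clear if $r=0$. Otherwise, given $x$, choose $k\ge1$ with
$\abs{\ell_k(x)}_v$ minimal. For $j\neq0,k$, the forms $\ell_j$ and $\ell_k$ are
independent, so $\br{\ell_j(x)}_v\asymp\br{x}_v$ and $H_{j,v}(x)\asymp1$. Hence
$H_{0,v}(x)\asymp\br{\ell_k(x)}_v\ge1$. Since also $H_{k,v}(x)\gg1$,
\[
\abs{H_v(\bs;x)}\gg H_{0,v}(x)^{2+2\eps}H_{k,v}(x)^{1+\eps}
\asymp\big(\br{\ell_k(x)}_v\br{x}_v\big)^{1+\eps}.
\]
Complete $\ell_k$ to a basis $(\ell_k,\ell')$ and use $\br x_v\gg\br{\ell'(x)}_v$.
\end{proof}

\subsection{An Euler product of measures}
Let $T=\R^2/\Z^2$. Let $\M$ be the commutative Banach algebra of complex measures
on $T$, with convolution as product, unit $1=\delta_0$, and the total variation
norm. It acts on continuous functions by
$(\lambda*\Phi)(x)=\int\Phi(x+y)\,\mathrm d\lambda(y)$. We write
$(\lambda\mid\Phi)=(\lambda*\Phi)(0)$ for the integral of $\Phi$.

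The function $H_p(\bs;\cdot)$ factors through $(\Q_p/\Z_p)^2$, which we identify
with the $p$-primary torsion subgroup $T[p^\infty]$. For $\bs\in\Omega$, define a
measure and a function on $T$ by
\[
\mu_p=\sum_{x\in T[p^\infty]}H_p(\bs;x)^{-1}\delta_x,\qquad
\Phi_\bs(x)=\sum_{m\in\Z^2}H_\infty(\bs;x+m)^{-1}.
\]
By Lemma~\ref{lem:majorant}, these are holomorphic functions of $\bs$ with values
in $\M$ and in $\mathcal C^0(T)$, bounded on strips. We have $\mu_p(T)=I_p(\bs)$
and $\int_T\Phi_\bs=I_\infty(\bs)$.

Every derivative of positive order of $\log\br{y}_\infty$ is bounded. A derivative
of order $a$ of $H_\infty(\bs;\cdot)^{-1}$ is therefore
$O((1+\abs\bs)^a\abs{H_\infty(\bs;\cdot)}^{-1})$. By Lemma~\ref{lem:majorant}
again, $\Phi_\bs$ is smooth and
\begin{equation}\label{eq:smooth}
\norm{\Phi_\bs}_{\mathcal C^{r+1}}\ll(1+\abs\bs)^{r+1}.
\end{equation}

A torsion point of $T$ is the sum of its primary components, and $H_p$ depends
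only on the component at $p$. Hence, for every integer $Y\ge2$ and every
$\bs\in\Omega$,
\begin{equation}\label{eq:euler}
\sum_{x\in\Z[1/Y!]^2}H(\bs;x)^{-1}=\Big(\prod_{p\le Y}\mu_p\Bigm|\Phi_\bs\Big).
\end{equation}

\subsection{Riemann sums}
For a closed subgroup $G\subset T$, let $e_G\in\M$ be its Haar probability
measure. Then $e_Ge_{G'}=e_{G+G'}$. Put $G_0=T$, and for $k\ge1$ let $G_k$ be the
circle $\ker(\ell_k\colon T\to\R/\Z)$. The measures $e_k=e_{G_k}$ satisfy
\begin{equation}\label{eq:idem}
e_k^2=e_k,\qquad e_je_k=e_0\quad(j\neq k).
\end{equation}
Let $G_k[n]$ be the $n$-torsion subgroup of $G_k$. The error of the $n$-th Riemann
sum on $G_k$ is the measure
\[ \Delta_{k,n}=e_{G_k[n]}-e_k. \]
It has two properties, in which $c\ge1$ does not depend on $n$:
\begin{gather}
\Delta_{k,m}\Delta_{k,n}=\Delta_{k,mn}\quad\text{if }\gcd(m,n)=1,
\label{eq:mult}\\
\norm{\Delta_{k,n}*\Phi}_{\mathcal C^a}\le\frac cn\norm{\Phi}_{\mathcal C^{a+1}}
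\quad(0\le a\le r).\label{eq:riemann}
\end{gather}
The first follows from $G_k[m]+G_k[n]=G_k[mn]$. For the second, put
$\Psi=e_{G_k[n]}*\Phi$, so that $\Delta_{k,n}*\Phi=\Psi-e_k*\Psi$. The function
$\Psi$ is invariant under $G_k[n]$, and each point of $G_k$ is within $O(1/n)$ of
$G_k[n]$. Now apply the mean value theorem to $\Psi$ and to its derivatives.

These properties allow us to treat $\Delta_{k,p}$ as if it had size $1/p$. Define
a seminorm on $\M$ by
\[
\norm{\lambda}_{(p)}=\inf\Big\{\norm\gamma+\frac1p\sum_{k=0}^r\norm{\beta_k}\ ;\
\lambda=\gamma+\sum_{k=0}^r\beta_k\Delta_{k,p},\ \ \gamma,\beta_k\in\M\Big\}.
\]
Clearly $\norm{\lambda\lambda'}_{(p)}\le\norm\lambda_{(p)}\norm{\lambda'}$. As
$\Delta_{k,p}$ has total mass $0$, we also have
$\abs{\lambda(T)}\le\norm\lambda_{(p)}\le\norm\lambda$. If $G$ contains $G_k[p]$,
then $e_G-e_{G+G_k}=e_G\Delta_{k,p}$, whence
\begin{equation}\label{eq:replace}
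\norm{e_G-e_{G+G_k}}_{(p)}\le1/p .
\end{equation}

\begin{prop}\label{prop:product}
For any finite set $S$ of primes, any measures $\beta$ and $\lambda_p$
$(p\in S)$, and any $\Phi\in\mathcal C^{r+1}(T)$,
\[
\Big|\Big(\beta\prod_{p\in S}\lambda_p\Bigm|\Phi\Big)\Big|\le
c^{r+1}\norm\beta\,\norm\Phi_{\mathcal C^{r+1}}\prod_{p\in S}\norm{\lambda_p}_{(p)}.
\]
\end{prop}

\begin{proof}
Write $\lambda_p=\gamma_p+\sum_k\beta_{k,p}\Delta_{k,p}$ and expand the product.
In a given term, let $n_k$ be the product of the primes at which
$\beta_{k,p}\Delta_{k,p}$ was chosen. By \eqref{eq:mult}, this term equals
$\beta'\prod_{n_k>1}\Delta_{k,n_k}$, where $\beta'$ is the product of $\beta$ and
of the chosen $\gamma_p$ and $\beta_{k,p}$. Applying \eqref{eq:riemann} at most
$r+1$ times, we bound its value on $\Phi$ by
\[ \frac{c^{r+1}\norm{\beta'}\,\norm\Phi_{\mathcal C^{r+1}}}{n_0\cdots n_r}. \]
The sum of these bounds is at most
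\[
c^{r+1}\norm\beta\,\norm\Phi_{\mathcal C^{r+1}}
\prod_{p\in S}\Big(\norm{\gamma_p}+\frac1p\sum_k\norm{\beta_{k,p}}\Big).
\]
Take the infimum over the decompositions.
\end{proof}

\section{The projective plane}

The case $r=0$ shows the mechanism, although it is not used later. Here
$\prod_pH_{0,p}(x)$ is the order of $x$ in $T$. Multiplication by $\zeta(s_0)$
replaces the points of order $n$ by the group $T[n]$:
\begin{align*}
\zeta(s_0)Z(s_0)&=\sum_{n\ge1}n^{-s_0}\sum_{x\in T[n]}\Phi_{s_0}(x)\\
&=\zeta(s_0-2)I_\infty(s_0)+\sum_{n\ge1}n^{2-s_0}(\Delta_{0,n}\mid\Phi_{s_0}).
\end{align*}
By \eqref{eq:riemann}, the last series converges for $\Re(s_0)>2$. Since
$s_0=3s$, this is the half-plane $\Re(s)>2/3$.

\section{Blow-ups of $\P^2$}\label{sec:blowups}

\subsection{The local factors}
Let $\mathcal N$ be the set of $\bn=(n_0,\dots,n_r)\in\N^{r+1}$ such that at most
one of $n_1,\dots,n_r$ is non-zero, and write $\abs\bn=n_0+\dots+n_r$. The
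generating series of $\mathcal N$ is
\[
W(\bt)=\sum_{\bn\in\mathcal N}\bt^\bn
=\frac1{1-t_0}\Big(1+\sum_{k=1}^r\frac{t_k}{1-t_k}\Big).
\]
We evaluate it at the point
$\bt_p=(p^{-z_0}e_0,\dots,p^{-z_r}e_r)$ of $\M^{r+1}$.

\begin{lem}\label{lem:local}
On any strip in $\Omega$, and uniformly in $p$,
\[ \norm{\mu_p-W(\bt_p)}_{(p)}\ll p^{-1-\eps}. \]
\end{lem}

\begin{proof}
For fixed $p$, both measures are bounded on the strip. We may thus assume that
$p$ divides no $\det(\ell_j,\ell_k)$ with $j\ne k$. Any two of the forms are then
coordinates on $T[p^\infty]$.

For $x\in T[p^\infty]$, the numbers $\br x_p$ and $\br{\ell_k(x)}_p$ are the orders
of $x$ and of $\ell_k(x)$. At most one $\ell_k(x)$ has smaller order than $x$.
So there is $\bn\in\mathcal N$ with $H_{k,p}(x)=p^{n_k}$ for $0\le k\le r$. The
corresponding level set $V(\bn)$ is defined by the $r+1$ equations
\[
\br x_p=p^{\abs\bn},\qquad \br{\ell_k(x)}_p=p^{\abs\bn-n_k}\quad(1\le k\le r).
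\]
Replacing each sign $=$ by $\le$ defines a group $G(\bn)\supset V(\bn)$.

This group is isomorphic to $\Z/p^{n_0}\Z\times\Z/p^{\abs\bn}\Z$, and each of the
$r+1$ bounds is attained on it. This is clear if $r=0$. Otherwise, take as first
coordinate a form $\ell_k$ with $\abs\bn=n_0+n_k$, and as second coordinate any
other $\ell_j$ (any complementary form if $r=1$). The elements of $G(\bn)$ at
which a given bound is not attained form a proper subgroup, or the empty set.
Hence $V(\bn)$ omits a proportion at most $(r+1)/p$ of $G(\bn)$. Since
$p^{-\bn\cdot\bs}\,\#G(\bn)=p^{-\bn\cdot\bz}$, the restriction of $\mu_p$ to
$V(\bn)$ is
\[
p^{-\bn\cdot\bz}\,(e_{G(\bn)}+\gamma_\bn),\qquad\norm{\gamma_\bn}\le(r+1)/p .
\]

If $n_0\ge1$, then $G(\bn)\supset G_0[p]$. If $n_0=0$ and $n_k\ge1$, then
$G(\bn)=G_k[p^{n_k}]$. In both cases, \eqref{eq:idem} and \eqref{eq:replace} give
\[ \norm{e_{G(\bn)}-e_0^{n_0}\cdots e_r^{n_r}}_{(p)}\le1/p . \]
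The index $\bn=0$ contributes exactly $1$ to both $\mu_p$ and $W(\bt_p)$. Therefore
\[
\norm{\mu_p-W(\bt_p)}_{(p)}\le\frac{r+2}p\sum_{\bn\neq0}\abs{p^{-\bn\cdot\bz}}
\ll p^{-1-\eps}.\qedhere
\]
\end{proof}

\subsection{Zeta factors}
The product
\[
Q(\bt)=W(\bt)\prod_{k=0}^r(1-t_k)
=1-\sum_{1\le j<k\le r}t_jt_k+(\text{terms of degree}\ge3)
\]
is a polynomial in $t_1,\dots,t_r$ with integer coefficients. Proceeding degree by
degree, we write it as a formal product
$\prod_{\abs\bm\ge2}(1-\bt^\bm)^{-c_\bm}$, where $c_\bm\in\Z$ and the $\bt^\bm$ are
monomials in $t_1,\dots,t_r$. As $Q=1$ on each coordinate axis, only monomials
involving at least two variables occur. In degree $2$ these are the $t_jt_k$,
with $c_\bm=-1$. Fix $d\ge2$ and put
\begin{align*}
E_d(\bt)&=\prod_{k=0}^r(1-t_k)\prod_{2\le\abs\bm<d}(1-\bt^\bm)^{c_\bm},\\
L_d(\bs)&=\prod_{k=0}^r\zeta(z_k)\prod_{2\le\abs\bm<d}\zeta(\bm\cdot\bz)^{c_\bm}.
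\end{align*}
Then $WE_d-1$ is a power series in $t_1,\dots,t_r$ which converges on the open unit
polydisc and has no term of degree $<d$. On a strip in $\Omega_d$, its value at
$\bt_p$ thus has norm $O(p^{-1-\eps})$, and $\norm{E_d(\bt_p)}$ is bounded. By
Lemma~\ref{lem:local}, the measures $\nu_p=\mu_pE_d(\bt_p)$ satisfy
\begin{equation}\label{eq:nu}
\norm{\nu_p-1}_{(p)}\ll p^{-1-\eps}.
\end{equation}

\subsection{Meromorphic continuation}
Write $1=\pi_0+\dots+\pi_{r+1}$ in $\M$, where $\pi_0=e_0$, $\pi_k=e_k-e_0$ for
$1\le k\le r$, and $\pi_{r+1}$ is the remainder. (This is the counterpart of the
division into trivial, special and generic characters in \cite{CLT1}.) Define
\[
A_k(\bs)=\lim_{Y\to\infty}\Big(\pi_k\prod_{p\le Y}\nu_p\Bigm|\Phi_\bs\Big)
=\sum_S\Big(\pi_k\prod_{p\in S}(\nu_p-1)\Bigm|\Phi_\bs\Big),
\]
where $S$ runs over the finite sets of primes. By Proposition~\ref{prop:product},
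\eqref{eq:smooth} and \eqref{eq:nu}, this series is dominated term by term, on a
strip in $\Omega_d$, by the expansion of
\[ C(1+\abs\bs)^{r+1}\prod_p(1+Cp^{-1-\eps}) \]
for some constant $C$. So $A_k$ is holomorphic in $\Omega_d$ and is
$O((1+\abs\bs)^{r+1})$ on strips.

By \eqref{eq:idem}, $e_j\pi_k=\pi_k$ if $k=0$ or $k=j$, and $e_j\pi_k=0$ otherwise.
Hence $E_d(\bt_p)$ acts on each $\pi_k$ by a scalar. This scalar is
$E_d(p^{-z_0},\dots,p^{-z_r})$ for $k=0$, it is $1-p^{-z_k}$ for $1\le k\le r$, and
it is $1$ for $k=r+1$. Suppose that all $\Re(z_k)>1$. Inserting
$1=\sum\pi_k$ in \eqref{eq:euler} and letting $Y\to\infty$, we obtain
\begin{equation}\label{eq:main}
Z(\bs)=L_d(\bs)A_0(\bs)+\sum_{k=1}^r\zeta(z_k)A_k(\bs)+A_{r+1}(\bs).
\end{equation}
The existence of the limit for real $\bs$ shows that the series $Z(\bs)$ converges
absolutely in this range. Finally, $e_0\lambda=\lambda(T)e_0$ for every measure
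$\lambda$, so
\begin{equation}\label{eq:A0}
A_0(\bs)=I_\infty(\bs)\prod_pI_p(\bs)\,E_d(p^{-z_0},\dots,p^{-z_r}).
\end{equation}
By \eqref{eq:nu}, this product converges absolutely and locally uniformly in
$\Omega_d$. We can now read off the result.

\begin{thm}\label{thm:several}
The series $Z(\bs)$ converges absolutely for $\Re(s_0)>3$ and $\Re(s_k)>2$
$(k\ge1)$. The function
\[ g(\bs)=(s_0-3)(s_1-2)\cdots(s_r-2)\,Z(\bs) \]
extends meromorphically to the domain $\Re(s_0)>2$, $\Re(s_k)>1$. It is holomorphic,
with polynomial growth on strips, for $\Re(s_0)>2$, $\Re(s_k)>3/2$, and in the whole
domain if $r\le1$. It is positive at the real points with $s_0\ge3$, $s_k\ge2$, and
$g(\kappa)=\tau(K_X)$.
\end{thm}

\begin{proof}
Formula \eqref{eq:main} continues $Z$ to each $\Omega_d$, hence to $\Omega$. If
$d=2$ or $r\le1$, then $L_d=\prod_k\zeta(z_k)$. As $(z-1)\zeta(z)$ is entire and has
polynomial growth in vertical strips, this gives the holomorphy and the growth.

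Take $d=2$. Only the first term of \eqref{eq:main} has a pole along $z_0=1$, so
$g(\kappa)=A_0(\kappa)$. This is $\tau(K_X)$ by \eqref{eq:A0} and \eqref{eq:tau}.
For real $\bs$ with all $z_k>1$, formula \eqref{eq:euler} gives
$Z(\bs)\ge(\min_T\Phi_\bs)\prod_pI_p(\bs)$, that is,
\[
g(\bs)\ge\frac{\min_T\Phi_\bs}{I_\infty(\bs)}\,A_0(\bs)\prod_{k=0}^r(z_k-1)\zeta(z_k).
\]
By continuity this holds for $z_k\ge1$, and the right-hand side is positive by
\eqref{eq:A0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\bs=s\kappa$ we have $z_0=3s-2$ and $z_k=2s-1$. Thus $s\kappa\in\Omega_3$
exactly when $\Re(s)>2/3$, and
\[ L_3(s\kappa)=\zeta(3s-2)\,\zeta(2s-1)^r\,\zeta(4s-2)^{-r(r-1)/2}. \]
The required formula is \eqref{eq:main} with $d=3$. Since
$h(s)=g(s\kappa)/(3\cdot2^r)$, we get $h(1)=\alpha(X)\tau(K_X)>0$.
\end{proof}

\begin{cor}
Let $\mathcal L=\mathcal O(\sum l_kD_k)$ with all $l_k>0$. Let
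$a=\max_k\kappa_k/l_k$, and let $b$ be the number of indices at which this maximum
is attained. There are $\delta>0$ and a polynomial $P$ of degree $b-1$ such that
\[ N(U,\mathcal L,B)=B^aP(\log B)+O(B^{a-\delta}). \]
\end{cor}

\begin{proof}
We use the following standard Tauberian theorem (see \cite[Theorem~B]{PTZ}). Let
$D(s)=\sum u_n^{-s}$, with $0<u_n\to\infty$, converge for $\Re(s)>a>0$. Suppose that
$(s-a)^bD(s)$ extends holomorphically to a half-plane $\Re(s)>a-\delta_0$,
$\delta_0>0$, with polynomial growth in vertical strips and with value $\Theta>0$ at
$s=a$. Then the number of $n$ with $u_n\le B$ has the form above, and $P$ has leading
coefficient $\Theta/(a\,(b-1)!)$. By Theorem~\ref{thm:several}, this applies to
$D(s)=Z(sl_0,\dots,sl_r)$.
\end{proof}

For $\mathcal L=K_X^{-1}$ we have $a=1$, $b=r+1$ and $\Theta=h(1)$, which gives
Corollary~\ref{cor:main}.

\section{Zeros of the Riemann zeta function}\label{sec:zeros}

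\subsection{Preliminaries}
We now prove Theorem~\ref{thm:zeros}. If $\zeta$ has no zero of real part $>2/3$,
then $h$ is holomorphic for $\Re(s)>2/3$ by Theorem~\ref{thm:main}. Conversely,
suppose that $\zeta(\rho)=0$ with $\Re(\rho)>2/3$. Put $w=(2+\rho)/4$, so that
$2/3<\Re(w)<3/4$. We must find a surface for which the pole at $w$ is not
cancelled.

Take $\ell_k=x_1+kx_2$ for $1\le k\le r$, where $R<r\le2R$ and $R$ is a large
integer. In this section, implied constants depend only on $w$. We abbreviate
$I_v(s\kappa)$ to $I_v(s)$.

In the formula of Theorem~\ref{thm:main}, the last two terms are holomorphic at $w$.
The denominator vanishes at $w$ to order at least $r(r-1)/2$, while
$\zeta(3s-2)\zeta(2s-1)^r$ vanishes to order $O(r)$. The factors $E_3$ in
\eqref{eq:A0} have neither zeros nor poles, so $\ord_wf_0=\sum_v\ord_wI_v$. It
therefore suffices to find $r\in(R,2R]$ with
\begin{equation}\label{eq:goal}
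\sum_v\ord_wI_v=o(R^2).
\end{equation}

\subsection{The real place and the small primes}
Let $J(s)=I_\infty(s)\prod_{p\le2R}I_p(s)$, and fix $\sigma$ with
$2/3<\sigma<\Re(w)$. We make Lemma~\ref{lem:majorant} explicit. If
$\abs{\ell_k(x)}_v$ is minimal, then
\[
H_v(\kappa;x)=\br x_v^2\,\br{\ell_k(x)}_v\prod_{j\neq0,k}H_{j,v}(x)^{-1}.
\]
We have $(j-k)x_2=\ell_j-\ell_k$ and $(j-k)x_1=j\ell_k-k\ell_j$. For $j\ne0,k$,
this gives $H_{j,p}(x)\le\abs{j-k}_p^{-1}$ and $H_{j,\infty}(x)\le3r$. Also
$\br{\ell_k(x)}_p\le\br x_p$ and $\br{\ell_k(x)}_\infty\le2r\br x_\infty$. Since
$(k-1)!\,(r-k)!$ divides $r!$, we get
\[
H_v(\kappa;x)\ge\eta_v\big(\br{x_2}_v\br{\ell_k(x)}_v\big)^{3/2},
\qquad \eta_p=\abs{r!}_p,\quad\eta_\infty=(3r)^{-r}.
\]
The integrals $\int_{\Q_v}\br y_v^{-3\sigma/2}\,\mathrm dy$ are bounded independently
of $v$. For $\sigma<\Re(s)<2$, it follows that $\abs{I_v(s)}\ll r\eta_v^{-2}$, and
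hence that $\abs{J(s)}\le R^{O(R)}$.

On the other hand, integrating only over $\Z_p^2$ and over $[0,1]^2$ shows that
$J(1)\ge R^{-O(R)}$. Let $\psi$ map the strip $\sigma<\Re(s)<2$ conformally onto the
unit disc, with $\psi(w)=0$. The Schwarz lemma gives
$J(1)\le R^{O(R)}\abs{\psi(1)}^{\ord_wJ}$. Therefore
\[ \ord_wJ=O(R\log R). \]

\subsection{The large primes}
A prime $p>2R$ divides no $\det(\ell_j,\ell_k)$ with $j\neq k$, so we may use the
level sets of Lemma~\ref{lem:local}. If $n_k\ge1$ for some $k\ge1$, then $V(\bn)$
has $\varphi(p^{n_0})\varphi(p^{n_0+n_k})$ elements, where $\varphi$ is Euler's
function. If $\abs\bn=n_0\ge1$, it has $p^{2n_0-2}(p-1)(p+1-r)$ elements. Summing the
geometric series, with $t=p^{-s}$, we find
\[
I_p(s)=\frac{(1-t^3)(1-pt^2)+r(p-1)t^2(1-t)}{(1-p^2t^3)(1-pt^2)}.
\]
Thus $\ord_wI_p\le5$, and $I_p(w)=0$ only if
\[
r=-\frac{(1+t+t^2)(1-pt^2)}{(p-1)t^2},\qquad t=p^{-w}.
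\]
The right-hand side depends only on $p$ and $w$, and its modulus is asymptotic to
$p^{2\Re(w)-1}$ as $p\to\infty$. So a prime $p>2R$ contributes to \eqref{eq:goal} for
at most one $r\in(R,2R]$, and only if
\[ p\ll R^{1/(2\Re(w)-1)}=o(R^3). \]
For one of the $R$ values of $r$, the number of contributing primes is then
$o(R^2)$. This proves \eqref{eq:goal}, and Theorem~\ref{thm:zeros}. \qed

\begin{rems}
1) The last theorem of \cite{CLT1} states that $g$ is holomorphic in all of $\Omega$.
This is false, whatever the position of the zeros of $\zeta$, so ``meromorphically''
cannot be improved in Theorem~\ref{thm:several}. Take $r=2$ and $\ell_k=x_k$. Then
$Q=1-t_1t_2$, so \eqref{eq:main} holds in $\Omega$ with holomorphic $A_k$ and with
\[ L_3(\bs)=\zeta(z_0)\zeta(z_1)\zeta(z_2)/\zeta(z_1+z_2). \]
On the hyperplane $z_0=z_1+z_2$, we have
$H_v(\bs;x)=\br{x_2}_v^{s_1}\br{x_1}_v^{s_2}$, and \eqref{eq:A0} becomes
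\[
A_0(\bs)=\prod_{k=1}^2
\frac{\sqrt\pi\,\Gamma((s_k-1)/2)}{\Gamma(s_k/2)\,\zeta(s_k)}\neq0 .
\]
Let $\rho$ be any non-trivial zero of $\zeta$. The connected hypersurface
$z_1+z_2=\rho$ of $\Omega$ meets this hyperplane. So none of $A_0$, $\zeta(z_0)$,
$\zeta(z_1)$, $\zeta(z_2)$ vanishes identically on it, and $g$ has a pole along it.

2) The last corollary of \cite{CLT1} states Corollary~\ref{cor:main} for every
$\delta<1/3$. By partial summation, this would make $h$ holomorphic for
$\Re(s)>2/3$. By Theorem~\ref{thm:zeros}, its validity for all $X$ would again imply
that $\zeta$ has no zero of real part $>2/3$. We claim only some $\delta>0$.
\end{rems}

\begin{thebibliography}{99}

\bibitem{BM} V.~V. Batyrev and Yu.~I. Manin, \emph{Sur le nombre des points
rationnels de hauteur born\'ee des vari\'et\'es alg\'ebriques}, Math. Ann.
\textbf{286} (1990), 27--43.

\bibitem{BT} V.~V. Batyrev and Yu. Tschinkel, \emph{Manin's conjecture for toric
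varieties}, J. Algebraic Geom. \textbf{7} (1998), 15--53.

\bibitem{Bourqui} D. Bourqui, \emph{Comptage de courbes sur le plan projectif
\'eclat\'e en trois points align\'es}, Ann. Inst. Fourier \textbf{59} (2009),
1847--1895.

\bibitem{CLT1} A. Chambert-Loir and Yu. Tschinkel, \emph{Points of bounded height on
equivariant compactifications of vector groups, I}, arXiv:math/9902042; Compositio
Math. \textbf{124} (2000), 65--93.

\bibitem{CLT2} A. Chambert-Loir and Yu. Tschinkel, \emph{On the distribution of
points of bounded height on equivariant compactifications of vector groups}, Invent.
Math. \textbf{148} (2002), 421--452.

\bibitem{Estermann} T. Estermann, \emph{On certain functions represented by
Dirichlet series}, Proc. London Math. Soc. (2) \textbf{27} (1928), 435--448.

\bibitem{FMT} J. Franke, Yu.~I. Manin and Yu. Tschinkel, \emph{Rational points of
bounded height on Fano varieties}, Invent. Math. \textbf{95} (1989), 421--435.

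\bibitem{GMO} A. Gorodnik, F. Maucourant and H. Oh, \emph{Manin's and Peyre's
conjectures on rational points and adelic mixing}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{41} (2008).

\bibitem{Loughran} D. Loughran, \emph{Manin's conjecture for a singular sextic del
Pezzo surface}, J. Th\'eor. Nombres Bordeaux \textbf{22} (2010), 675--701.

\bibitem{Mikolas} M. Mikol\'as, \emph{Farey series and their connection with the
prime number problem, I}, Acta Sci. Math. (Szeged) \textbf{13} (1949), 93--117.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane
$\Re s>7/8$}, preprint, September 30, 2026, \texttt{github.com/openai/math}.

\bibitem{Peyre} E. Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es
de Fano}, Duke Math. J. \textbf{79} (1995), 101--218.

\bibitem{PTZ} L.~B. Pierce, C.~L. Turnage-Butterbaugh and A. Zaman, \emph{A guide to
Tauberian theorems for arithmetic applications}, arXiv:2504.16233.

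\bibitem{TTT} R. Takloo-Bighash, S. Tanimoto and Yu. Tschinkel, \emph{Manin's
conjecture for equivariant compactifications of algebraic groups and homogeneous
spaces}, arXiv:2612.37749.

\end{thebibliography}

\end{document}
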